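\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm U}
\newcommand{\T}{\mathrm T}
\newcommand{\E}{\mathrm E}
\newcommand{\F}{\mathrm F}
\newcommand{\G}{\mathrm G}
\newcommand{\II}{\mathrm{II}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Coisotropic and polar actions]{Coisotropic and polar actions on compact homogeneous K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the polar actions on all compact homogeneous K\"ahler manifolds, and we complete the classification of coisotropic actions on the irreducible ones. Coisotropic actions on products are obtained from these by an explicit linear independence condition.
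\end{abstract}
\maketitle

\section{Introduction}

This paper determines the coisotropic and the polar actions on compact homogeneous K\"ahler manifolds, which need be neither symmetric nor irreducible.

Such a manifold is a K\"ahler product $M=M_0\times M_1\times\dots\times M_r$. Here $M_0$ is a flat torus and, for $i\geq1$, $M_i$ is an irreducible flag manifold, that is, an adjoint orbit of a compact simple group. Throughout, $K$ is a closed connected group of isometries of $M$. Its action is \emph{coisotropic} if the principal orbits are coisotropic for the K\"ahler form. It is \emph{polar} if it has a \emph{section}, a complete connected immersed submanifold which meets all orbits, always at right angles. It is \emph{hyperpolar} if it has a flat section.

Coisotropic actions on projective spaces are given by \cite{Kac,BR,Le}, on quadrics by \cite{PT2}, and on Grassmannians by \cite{BG}. Biliotti \cite{Bi} treated the other irreducible Hermitian symmetric spaces. Avdeev and Petukhov \cite[Problem 1.1]{AP1} posed the problem for all flag manifolds and solved it for the classical simple groups \cite{AP1,AP3}. For the exceptional groups the answer was known for Levi subgroups \cite{St}, for symmetric subgroups \cite{HNOO}, and for maximal subgroups when $b_2(M)=1$ \cite{Ni}. Our first theorem finishes the irreducible case. We write $X_I=G/L$ for the flag manifold obtained by marking a nonempty set $I$ of simple roots, numbered as in Bourbaki.

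\begin{thm}\label{exc}
Let $G$ be a compact exceptional simple group and $K$ a proper closed connected subgroup. Then $K$ acts coisotropically on $X_I$ if and only if $(K,I)$ appears in Table 1, up to conjugation and the diagram symmetry of $\E_6$. In particular there is no example for $\E_8$.
\end{thm}

\begin{table}[ht]
\caption{}
\small
\[
\begin{array}{|c|l|c|l|}\hline
G&K&&I\\ \hline\hline
\G_2&\SU(3)&&\{1\},\{2\}\\ \hline
\F_4&\Spin(9)&s&\{1\},\{2\},\{3\},\{4\},\{1,4\}\\
&\Spin(8)&&\{1\}\\ \hline
\E_6&\F_4&s&\{1\},\{2\},\{3\},\{1,2\},\{1,3\}\\
&\T^1\Spin(10)&s,l&\{1\},\{2\},\{3\},\{1,6\}\\
&\Spin(10)&&\{1\},\{2\},\{3\}\\
&\T^1\Spin(9)&&\{1\},\{2\}\\
&\Sp(4),\ \SU(2)\SU(6)&s&\{1\}\\
&\T^1\SU(6),\ \T^1\SU(2)\SU(5),\ \T^2\Spin(8)&l&\{1\}\\
&\SU(2)\SU(5)&&\{1\}\\ \hline
\E_7&\T^1\E_6&s,l&\{1\},\{2\},\{7\}\\
&\E_6&&\{1\}\\
&\SU(8),\ \SU(2)\Spin(12)&s&\{7\}\\
&\T^1\SU(7),\ \T^1\Spin(12)&l&\{7\}\\
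&\SU(7),\ \SU(2)\Spin(11)&&\{7\}\\ \hline
\end{array}
\]
\end{table}

Groups are written up to coverings. The letter $s$ marks symmetric subgroups, and $l$ marks Levi subgroups, that is, centralizers of tori. Apart from $\SU(3)\subset\G_2$, the unmarked groups are embedded in the standard way in marked ones. The two Hermitian symmetric spaces are $X_1$ for $\E_6$ and $X_7$ for $\E_7$. For these the table amends Table 2 of the arXiv version of \cite{Bi}: one must add $\SU(2)\SU(5)$ and, as already follows from \cite{St}, remove $\T^1\U(5)$.

Now let $M=M_1\times\dots\times M_r$; a flat factor is handled by Lemma \ref{flat}. Fix a Borel subgroup $B\subset K^\C$. If $K$ is coisotropic on $M_i$, then $B$ has an open orbit there. Let $P_i\supset B$ be the stabilizer of that orbit, $P_i^-$ the opposite parabolic subgroup, and $\Lambda_i$ the \emph{weight lattice} of $M_i$, formed by the weights of the rational $B$-eigenfunctions. Call a simple factor $S$ of $K$ \emph{shared} if it acts nontrivially on more than one $M_i$.

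\begin{thm}\label{prod}
The action of $K$ on $M_1\times\dots\times M_r$ is coisotropic if and only if the following hold.
\begin{enumerate}
\item $K$ is coisotropic on each $M_i$.
\item Each shared $S$ acts nontrivially on exactly two factors $M_i,M_j$, and
\[Y_S=S^\C/(P_i^-\cap S^\C)\times S^\C/(P_j^-\cap S^\C)\]
is one of the spherical double flag varieties listed in \cite{St}.
\item The sum of the $\Lambda_i$ and of the weight lattices of these $Y_S$ is direct.
\end{enumerate}
In that case at most two shared factors act nontrivially on any $M_i$ which is not a projective space.
\end{thm}

For products our answer is thus a criterion and not a table. As we show in Section 6, arbitrarily many quadrics can be linked in a cycle. The data $P_i,\Lambda_i$ are read off from branching rules, which are found in \cite{AP2,AP3,Ni} and, for the remaining entries of Table 1, below. The reduction to double flag varieties follows ideas of Panyushev \cite{Pa}.

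We turn to polar actions. On projective spaces they were classified in \cite{PT1}. On irreducible Hermitian symmetric spaces of higher rank they are classified and are hyperpolar \cite{PT2,BG,Bi,Ko1}. Biliotti's conjecture that the latter holds on all irreducible compact symmetric spaces of higher rank was proved in \cite{KL}. For reducible symmetric spaces and for foliations see \cite{Ko2,Ly,Wi}, and for isotropy actions of homogeneous spaces see \cite{DDK}. The next theorem covers every invariant K\"ahler metric.

\begin{thm}\label{polar}
The action of $K$ on a compact homogeneous K\"ahler manifold is polar if and only if its orbits are those of a product of actions of the following kinds:
\begin{enumerate}
\item a subtorus acting on $M_0$;
\item a trivial or transitive action on some $M_i$;
\item a polar action on some Hermitian symmetric $M_i$;
\item the diagonal action of a simple group $S$ on $M_i\times M_j=S/L\times S/L'$, where $(S,L)$ and $(S,L')$ are Hermitian symmetric pairs;
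\item up to an automorphism, one of the cohomogeneity one actions of Table 2, with any invariant K\"ahler structure.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{}
\small
\[
\begin{array}{|c|c|c|}\hline
K&M_i&\text{conditions}\\ \hline\hline
\Sp(n)&\SU(2n)/\mathrm S(\U(1)\times\U(1)\times\U(2n-2))&n\geq2\\ \hline
\SO(m-1)&\SO(m)/\U(k)\times\SO(m-2k)&k\geq2,\ m-2k\geq3\\ \hline
\SO(2n-1)&\SO(2n)/\U(k)\times\U(n-k)&n\geq4,\ 1\leq k\leq n/2\\ \hline
\G_2&\SO(7)/\U(2)\times\SO(3)&\\ \hline
\Spin(9)&\F_4/\T^1\Sp(3)&\\ \hline
\F_4&\E_6/\T^1\SU(6)&\\ \hline
\end{array}
\]
\end{table}

The actions in Table 2 belong to the class studied by Akhiezer \cite{Ak}. What we prove is that there are no others, in any cohomogeneity. Since the actions in (4) are hyperpolar, we get the following extension of \cite[Proposition 1.1]{Bi}.

\begin{cor}
Suppose that no $M_i$ is a projective space of complex dimension at least two. Then a polar action which is nontrivial on each of $M_1,\dots,M_r$ is hyperpolar.
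\end{cor}

Theorem \ref{exc} is proved by descending through maximal subgroups, as in \cite{Bi}. For Theorem \ref{polar} it is not enough to know that slice representations are polar. We also use that invariant subbundles of the normal bundle of an orbit are parallel. Together with the positivity of normal bundles in a flag manifold this splits the action, and on an irreducible factor it gives a test on root systems.

Section 2 collects the tools. Sections 3 to 5 prove Theorem \ref{exc}, Section 6 proves Theorem \ref{prod}, and Section 7 proves Theorem \ref{polar}. The classification results that we quote are stated in the Appendix as (A1)--(A6).

\section{Preliminaries}

A $K^\C$-variety is \emph{spherical} if $B$ has an open orbit. For a flag manifold $M=X_I$ the following are equivalent \cite{HW,VK}:
\begin{itemize}
\item the action of $K$ is coisotropic;
\item $M$ is spherical;
\item the slice representation at a complex $K$-orbit is spherical;
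\item $V(\lambda)|_K$ is multiplicity free for all dominant $\lambda=\sum_{i\in I}k_i\omega_i$.
\end{itemize}
So coisotropy does not depend on the metric. It passes to larger groups and to invariant complex submanifolds, and it implies the \emph{dimension condition}
\[b(K):=\tfrac12(\dim K+\operatorname{rank}K)\geq\dim_\C M .\]
To prove Theorem \ref{exc} it therefore suffices to examine those maximal connected subgroups of $G$, and of the groups in Table 1, which satisfy this condition. We take them from Dynkin's lists \cite{Dy}. Symmetric and Levi subgroups are settled by (A1).

We say that $K$ has \emph{generators} $(d_1;\mu_1),\dots,(d_s;\mu_s)$ on $X_i$ if, for all $k$,
\[V(k\omega_i)|_K=\bigoplus_{a_j\in\mathbb Z_{\geq0},\ \sum a_jd_j=k}V_K(a_1\mu_1+\dots+a_s\mu_s).\]
The action is then coisotropic exactly when the generators are linearly independent. We denote by $\lambda_j$ the fundamental weights of the largest simple factor of $K$, by $\sigma$ that of a factor $\SU(2)$, and by $\chi$ a character of $\T^1$. All lists of generators below come from those in (A2) by the Gelfand--Tsetlin interlacing rules for $\SU(n-1)\subset\SU(n)$ and $\Spin(n-1)\subset\Spin(n)$.

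For a root $\alpha$ of a compact group, $\mf m_\alpha$ denotes the real root plane. For a simple group $S$, the highest root is $\theta$.

\begin{lem}\label{three}
Let a simple group $S$ act diagonally on a product of at least three of its flag manifolds, none of them a point. Then the slice representation at a complex orbit contains two equivalent nontrivial irreducible summands.
\end{lem}
\begin{proof}
Take the point fixed by a Borel subgroup. The conormal space of its orbit is $\{(u_j)\in\bigoplus\mf n_j:\sum u_j=0\}$, where the $\mf n_j$ are the nilradicals of the stabilizers. It contains the highest weight vectors $(e_\theta,-e_\theta,0,\dots)$ and $(0,e_\theta,-e_\theta,\dots)$.
\end{proof}

\section{$M=\G_2/L$, $\F_4/L$ and $\E_8/L$}

The flag manifolds of $\G_2$ have dimensions $5,5,6$. The only proper subgroup with $b\geq5$ is $\SU(3)$, for which $b=5$. It is coisotropic on $X_1$ and $X_2$ by (A2).

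For $\F_4$ the dimension is $15$ if $I=\{1\}$ or $\{4\}$, and at least $20$ otherwise. The proper subgroups with $b\geq15$ are $\Spin(9)$, which is symmetric, and $\Spin(8)$, with $b=16$. On $X_1$ the latter has the independent generators $(1;\lambda_1),\dots,(1;\lambda_4)$. On $X_4$ it is not coisotropic, since $V(\omega_4)=\C^{26}$ contains the trivial module twice.

For $\E_8$ the dimension is at least $57$. The only maximal subgroups with $b\geq57$ are $\SU(2)\E_7$ and $\Spin(16)$. Both are symmetric and are excluded by (A1).

\section{$M=\E_6/L$}

The dimension is $16$ for $X_1$ and $X_6$, it is $21$ for $X_2$, and it is at least $24$ otherwise. The maximal subgroups of $\E_6$ with $b\geq16$ are the four symmetric ones. The maximal subgroups with $b\geq16$ of the groups in Table 1 are the Levi subgroups $\T^1\SU(6)$, $\T^1\SU(2)\SU(5)$, $\T^2\Spin(8)$, $\T^2\SU(5)$ and the six groups below.

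\subsection{The case $K=\Spin(10)$}
By (A1), applied to $\T^1\Spin(10)$, we need only consider $I=\{1\},\{2\},\{3\},\{1,6\}$. In the first three cases the generators in (A2) stay independent when $\chi$ is dropped. For $I=\{1,6\}$, both $V(\omega_1)$ and $V(\omega_6)$ contain $\C\oplus\C^{10}$. So $X_1$ and $X_6$ each carry a nonconstant rational $B$-eigenfunction of weight $\lambda_1$. The quotient of the two is $B$-invariant on $X_{\{1,6\}}$. It is not constant, because a function pulled back from both $X_1$ and $X_6$ is constant. Hence this action is not coisotropic.

\subsection{The case $K=\T^1\Spin(9)$}
Here $b=21$, so only $X_1$ and $X_2$ can occur. The generators are
\begin{align*}
X_1&:\ (1;4\chi),\ (1;\lambda_4+\chi),\ (1;\lambda_1-2\chi),\ (1;-2\chi),\\
X_2&:\ (1;0),\ (1;\lambda_1),\ (1;\lambda_2),\ (1;\lambda_4+3\chi),\ (1;\lambda_4-3\chi),\ (2;\lambda_3).
\end{align*}
Both lists are independent.

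\subsection{The case $K=\SU(2)\SU(5)$}
Here $b=16$. The generators on $X_1$ are
\[(1;\lambda_1),\ (1;\lambda_2),\ (2;\lambda_3),\ (2;\lambda_4),\ (1;\sigma),\ (1;\lambda_4+\sigma),\]
and they are independent.

\subsection{The cases $K=\Spin(9)$, $\SU(6)$, $\T^1\Spin(8)$}
Since $b\leq20$, only $X_1$ can occur. The module $\C^{27}$ contains $\C$ twice under $\Spin(9)$, and it contains $\C^6$ twice under $\SU(6)$. In the last case $\T^1$ is any circle in the centre of $\T^2\Spin(8)$. There is a fixed point with slice $\C^8\oplus\C^8$. The characters of $\T^1$ on the two quadratic forms are dependent, which gives a nonconstant rational invariant. So none of these actions is coisotropic.

\section{$M=\E_7/L$}

The dimension is $27$ for $X_7$ and at least $33$ otherwise. The maximal subgroups of $\E_7$ with $b\geq27$ are the three symmetric ones and $\SU(2)\F_4$. The maximal subgroups with $b\geq27$ of the groups in Table 1 are the Levi subgroups $\T^1\SU(7)$, $\T^1\Spin(12)$, $\T^1\SU(2)\Spin(10)$, $\T^2\Spin(10)$ and the groups below. By (A1) and the dimension condition, only $X_7$ has to be considered for these, except when $K=\E_6$.

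\subsection{The case $K=\E_6$}
The candidates are $X_1,X_2,X_7$. On $X_1$ the generators in (A2) are independent. The other two fail, since $V(\omega_2)=\C^{912}$ contains the adjoint module twice and $V(\omega_7)=\C^{56}$ contains the trivial module twice.

\subsection{The cases $K=\SU(7)$, $\SU(2)\Spin(11)$}
The generators are respectively
\begin{gather*}
(1;\lambda_1),\ (1;\lambda_2),\ (2;\lambda_3),\ (2;\lambda_4),\ (1;\lambda_5),\ (1;\lambda_6),\ (2;0),\\
(1;\lambda_1+\sigma),\ (1;\sigma),\ (1;\lambda_5),\ (2;\lambda_1),\ (2;\lambda_2).
\end{gather*}
Both lists are independent.

\subsection{The cases $K=\Spin(12)$, $\T^1\Spin(11)$, $\SU(2)\Spin(10)$}
Under $\Spin(12)$, the module $\C^{56}$ contains $\C^{12}$ twice. By the last list, $V(2\omega_7)$ contains the $\SU(2)\Spin(11)$-modules of highest weights $\lambda_1+2\sigma$ and $\lambda_1$. So $\lambda_1$ occurs twice under $\T^1\Spin(11)$. The third group lies in a Levi subgroup excluded by (A1).

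\subsection{The cases $K=\SU(2)\F_4$, $\T^1\F_4$, $\F_4$}
It suffices to exclude the first, as in \cite{Bi}. The group $\F_4\subset\E_6$ fixes a point of $X_7$ with tangent space $\C\oplus\C^{26}$. The $K$-orbit of this point lies in a complex curve of $\F_4$-fixed points, so it is a point or that curve. Its slice contains $\C^{26}$. As $\F_4$ has two independent invariants there, the slice is not spherical. This proves Theorem \ref{exc}. \qed

\section{$M=M_0\times M_1\times\dots\times M_r$}

\begin{lem}\label{flat}
Let $M=M_0\times X$ with $X$ a flag manifold, let $\pi:K\to M_0$ be the action by translations, and put $K_0=(\ker\pi)^0$. Then $K$ is coisotropic on $M$ if and only if $\pi(K)$ is a coisotropic subtorus and $K_0$ is coisotropic on $X$.
\end{lem}
\begin{proof}
We have $\mf k=\mf k_0+\mf z$, where $\mf z$ is the centre. Let $W$ be the tangent space to the orbit at $(0,x)$, with $x$ generic. If $K_0$ is coisotropic, then $\mf z x\subset(\mf k_0x)^\omega\subset\mf k_0x$. So $W=\pi(\mf k)\oplus\mf k_0x$, which proves sufficiency.

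Conversely let $W^\omega\subset W$. Then $\pi(\mf k)^\omega\times0\subset W$, so $\pi(\mf k)$ is coisotropic. For $v\in(\mf k_0x)^\omega$ there is a $u$ with $(u,v)\in W^\omega\subset W$. Since $\omega(\mf zx,\mf kx)=0$, we get $u\in\pi(\mf z)^\omega=\pi(\mf k)^\omega$. Hence $(0,v)\in W$, that is, $v\in\mf k_0x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
Condition (1) is clearly necessary, so assume it. By the local structure theorem \cite{BLV}, the open $B$-orbit in $M_i$ is $P_i/L_i'$, where $L_i'$ lies between the standard Levi factor $L_i$ and its derived group. The torus $A_i=L_i/L_i'$ has character group $\Lambda_i$. Now $P_i/L_i'\cong P_i/L_i\times A_i$, and $P_i/L_i$ is open in $K^\C/P_i^-$. Thus $M$ is $B$-equivariantly birational to $Y\times A$, where
\[Y=\prod_iK^\C/P_i^-,\qquad A=\prod_iA_i ,\]
and $B$ acts on $A$ by translations. It follows that $M$ is spherical if and only if $Y$ has an open orbit $B/B_y$ and $B_y\to A$ is onto. The weight lattice $\Lambda(Y)$ consists of the characters trivial on $B_y$. So surjectivity means that the sum $\Lambda(Y)+\sum\Lambda_i$ is direct.

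A simple factor $S$ acts trivially on $M_i$ exactly when $S\subset P_i$. The variety $Y$ is the product, over all simple factors $S$, of the varieties $\prod_iS^\C/(P_i^-\cap S^\C)$. Such a variety with at most one nontrivial factor is spherical with zero weight lattice. With three or more it is not spherical, by Lemma \ref{three}. This proves the criterion.

Finally let $S_1,\dots,S_d$ be the shared factors acting on $M_i$. The birational model shows that $M_i\times\prod_k S_k^\C/Q_k$ is spherical for certain proper parabolic subgroups $Q_k$. Hence $M_i$ is spherical under the group obtained from $K^\C$ by replacing each $S_k^\C$ with a Levi factor of $Q_k$. This group centralizes a $d$-dimensional torus acting almost faithfully on $M_i$. By (A3), either $d\leq2$ or $M_i$ is a projective space.
\end{proof}

If no $M_i$ is a projective space, the shared factors therefore link the $M_i$ in paths and cycles. Cycles of every length $r\geq2$ occur. Let $K=\SU(2)^{3r}$, with standard modules $U_i,V_i,W_i$ of highest weights $u_i,v_i,w_i$, for $i\in\mathbb Z/r$. Let $M_i$ be the quadric in $\mathbb P(U_i\otimes W_i\oplus V_i\otimes W_{i+1})$, on which $K$ acts as the symmetric subgroup $\SO(4)\times\SO(4)$. Over $\mathbb Q$ the lattice $\Lambda_i$ is spanned by $u_i+w_i$ and $v_i+w_{i+1}$. The varieties $Y_S=\mathbb P^1\times\mathbb P^1$ contribute the $w_i$. These $3r$ weights are independent.

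\section{Polar actions}

We identify $\xi\in\mf k$ with its Killing field. We write $N_x$ for the normal space of $Kx$ at $x$ and $\II$ for the second fundamental form of the orbit. Points on principal orbits are called regular. We use these standard facts \cite{PaT,HLO,GZ}.
\begin{itemize}
\item An action is polar if and only if the normal distribution is integrable on the regular set, that is, $g(\nabla_v\xi,w)=0$ for all $\xi\in\mf k$ and $v,w\in N_x$ with $x$ regular.
\item A section $\Sigma$ is totally geodesic, and it is fixed pointwise by the isotropy group of any of its regular points. The orbit space is a good orbifold, the quotient of $\Sigma$ by a discrete group.
\item The slice representation at any $x$ is polar, and its sections are the spaces $T_x\Sigma$. In particular every normal vector is tangent to a section.
\end{itemize}

\subsection{Normal bundles of orbits}

\begin{lem}\label{par}
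Let $K$ act polarly and let $V\subset N_x$ be invariant under $K_x^0$. Then $g(\nabla_v\xi,w)=0$ for all $\xi\in\mf k$, $v\in V$ and $w\in N_x\cap V^\perp$.
\end{lem}
\begin{proof}
By continuity we may assume that $v+w$ is regular for the slice representation. The section through it is the orthogonal complement of $\mf k_x(v+w)$, which contains $v$ and $w$. So $v,w\in T_x\Sigma$ for some section $\Sigma$. Now $\xi$ is normal to $\Sigma$, and $\Sigma$ is totally geodesic.
\end{proof}

\begin{lem}\label{uni}
Let $K$ act polarly on a flag manifold and let $Ko$ be a complex orbit. Then the unipotent radical of the parabolic subgroup $(K^\C)_o$ acts trivially on $T_oM/T_o(Ko)$.
\end{lem}
\begin{proof}
Identify the quotient with $N_o$. Up to sign, a field $\xi+J\eta$ vanishing at $o$ acts by the normal part of $\nabla\xi+J\nabla\eta$. By Lemma \ref{par} it preserves every complex $K_o$-submodule. So the representation of $(K^\C)_o$ is completely reducible.
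\end{proof}

\begin{lem}\label{null}
Let $K$ act isometrically on complete real analytic Riemannian manifolds $M',M''$, and polarly on $M'\times M''$.
\begin{enumerate}
\item The action on $M'$ is polar.
\item Let $\Sigma\subset M'$ be a section and $\mf h$ the isotropy algebra of its regular points. Let $\varphi\in\mf k^*$ vanish on $\mf h+\mf k_z$ for some $z\in M''$. Then some $\eta\in\mf k$ is parallel along $\Sigma$ and satisfies $g(\eta,\xi)=\varphi(\xi)$ on $\Sigma$ for all $\xi\in\mf k$. In particular $\varphi(\mf k_y)=0$ for every $y\in\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply the integrability criterion to normal vectors $(v,0)$ and $(w,0)$.

For (2), let $y\in\Sigma$ be regular. In a fixed complement of $\mf h$ there is a unique $\eta_y$ with $g_y(\eta_y,\xi)=\varphi(\xi)$ for all $\xi$. Likewise $\varphi$ is represented by a vector $u\in\mf kz$. Then $(\eta_y(y),-u)$ is normal to the orbit of $(y,z)$, and it is orthogonal to the invariant normal subspace $T_y\Sigma\times0$. Lemma \ref{par} gives
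\[g_y(\nabla_v\xi,\eta_y)=0\qquad(v\in T_y\Sigma,\ \xi\in\mf k).\]
The left side equals $-g(\II(\xi,\eta_y),v)$, so it is symmetric in the two Killing fields. Since $\nabla_v\eta_y$ is normal to $\Sigma$, the Killing field $\eta_y$ has $\nabla_v\eta_y=0$ at $y$. Differentiating $g_y(\eta_y,\xi)=\varphi(\xi)$ along $\Sigma$ now shows that $y\mapsto\eta_y$ is locally constant. So the assertions hold on an open subset of $\Sigma$, and by analyticity on all of it.
\end{proof}

For a polar representation $V'\oplus V''$ the origin lies in $\Sigma$, which forces $\varphi=0$. Thus $\mf k=\mf k_y+\mf k_z$, and we recover a result of Dadok \cite{Da}:
\begin{equation}\label{dadok}
K(y,z)=Ky\times Kz\qquad(y\in V'\text{ regular},\ z\in V'').
\end{equation}
In particular a polar representation has no two equivalent nontrivial irreducible summands, since the inner product between them would be an invariant.

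\begin{lem}\label{pos}
Let $K$ act on an irreducible flag manifold $M$, and let $S$ be a simple factor of $K$ acting nontrivially. Fix a maximal torus $T\subset K$. Then there is a $T$-fixed point $o$ such that $Ko$ is complex, $\mf m_\theta o\neq0$, and the following holds. If some nonzero $w\in\mf m_\theta o$ satisfies
\begin{equation}\label{zero}
\II(w,\cdot)=0,\qquad R(w,v)v=0\quad\text{for all }v\in N_o,
\end{equation}
then $S$ is transitive on $M$.
\end{lem}
\begin{proof}
View $M$ as an adjoint orbit in $\mf g$, and take $\xi\in\mf t\cap\mf s$ dominant and regular in $\mf s$. The set where $\langle\cdot,\xi\rangle$ is maximal is a complex submanifold. It is stable under a parabolic subgroup defined by $\xi$, hence under a Borel subgroup of $K^\C$ containing $T$. Let $o$ be a point of this set fixed by that Borel subgroup. Then $Ko$ is complex, and no two weights of $\xi$ on $T_oM$ have opposite signs. The height function is nonconstant with mean zero, so $\langle o,\xi\rangle>0$. Hence $S$ does not fix $o$, and $\mf m_\theta o\neq0$.

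Let $\nu$ be the holomorphic normal bundle of $Ko$, and assume \eqref{zero}. The bisectional curvature of $w$ and $v\in N_o$ vanishes, being the sum of the curvatures of the pairs $(w,v)$ and $(w,Jv)$. By the Ricci equation the first Chern form of $\nu$ vanishes on $(w,Jw)$. This says that the weight of the homogeneous line bundle $\det\nu$ vanishes on $\theta^\vee$. As a quotient of $TM$, the bundle $\nu$ is globally generated, so on $\mf s$ this weight is dominant up to sign. Since $\theta^\vee$ involves all simple coroots of $S$, the bundle $\det\nu$ is trivial on $So$.

A globally generated bundle with trivial determinant is trivial. So evaluation $H^0(So,\nu)\to N_o$ is an isomorphism, and $N_o$ becomes an $S$-module. On it $\xi$ has trace zero and no weights of opposite signs. Hence $\xi$, and with it $S$, acts trivially. The map $\mf g\to H^0(So,\nu)$ is $S$-equivariant and onto, so it is already onto on the centralizer $\mf c$ of $\mf s$. As $\mf c$ contains the images of the other ideals of $\mf k$, we get $T_oM=\mf so+\mf co$. So $M$ is a flag manifold of $S\cdot C$, and it is the K\"ahler product $So\times Co$. Irreducibility gives $M=So$.
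\end{proof}

\subsection{Reduction to irreducible factors}
Let $K$ act polarly on $M_0\times\dots\times M_r$. By Lemma \ref{null} it is polar on every partial product.

Suppose that a simple factor $S$ acts nontrivially on $M_i$ and $M_j$, with $i\neq j$. Choose $o\in M_i$ and $z\in M_j$ as in Lemma \ref{pos}. Let $\varphi$ be the invariant inner product with a nonzero element of $\mf m_\theta$. It vanishes on $\mf k_o+\mf k_z$, because these algebras are sums of $\mf t$ and other root planes. It is represented at $o$ by a nonzero $w\in\mf m_\theta o$.

Given $v\in N_o$, take a section of $M_i$ tangent to $v$. By Lemma \ref{null}, $w$ extends to a Killing field $\eta\in\mf k$ which is parallel along this section. From $\nabla_v\eta=0$ we get $g(\II(w,\cdot),v)=0$, and the Jacobi equation gives $R(w,v)v=0$. By Lemma \ref{pos}, $S$ is transitive on $M_i$. The same holds for every factor on which $S$ acts nontrivially.

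The connected centralizer of $S$ in $K$ fixes each of the finitely many fixed points of $T\cap S$ in such a factor, so it acts trivially there. The action of $S$ on the product of these factors therefore splits off. By Lemma \ref{three} and \eqref{dadok} there are exactly two of them, say $S^\C/P_I$ and $S^\C/P_{I'}$.

The conormal space of the complex orbit in this pair is $\mf n_I\cap\mf n_{I'}$. By Lemma \ref{uni} it is centralized by $\mf n_I+\mf n_{I'}=\mf n_{I\cup I'}$. The centralizer of this nilradical is the irreducible Levi module containing $e_\theta$. So every root of $\mf n_I\cap\mf n_{I'}$ has the same coefficients as $\theta$ on $I\cup I'$. One such root is the sum of the simple roots along a shortest path from $I$ to $I'$ in the Dynkin diagram. It follows that $I$ and $I'$ each consist of one node, with coefficient $1$ in $\theta$. This is case (4).

Conversely consider an action of kind (4). At a regular point let $\mf s=\mf l+\mf p=\mf l'+\mf p'$ be the Cartan decompositions, and let $c,c'$ be the scales of the two metrics. The normal space is $\{(X/c,-X/c'):X\in\mf p\cap\mf p'\}$, and $\mf l\cap\mf l'$ acts trivially on it. For $X,Y\in\mf p\cap\mf p'$ the bracket $[X,Y]$ lies in $\mf l\cap\mf l'$, so it commutes with $X$ and therefore vanishes. Hence the integrability criterion holds and the sections are flat.

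After splitting off these pairs we may assume that no simple factor is shared. Put $M'=M_1$ and let $M''$ be the product of the other factors, including $M_0$. Let $\varphi$ vanish on $\mf k_y+\mf k_z$, with $y\in M'$ regular and $z\in M''$. Every simple ideal lies in $\mf k_y$ or in $\mf k_z$, so $\varphi$ vanishes on $[\mf k,\mf k]$. A section through $y$ contains a point fixed by a maximal torus, because $M'$ has positive Euler characteristic. By Lemma \ref{null}, $\varphi$ vanishes on the centre too. Thus $\mf k=\mf k_y+\mf k_z$, and $K(y,z)=Ky\times Kz$. By density, $K$ and $K\times K$ have the same continuous invariants, and hence the same orbits.

By induction on $r$, it remains to prove Theorem \ref{polar} for an irreducible flag manifold.

\subsection{A test on roots}
From now on $M$ is irreducible and not Hermitian symmetric, $G$ is its connected isometry group up to covering, and $K$ is polar, nontrivial and not transitive. By a theorem of Podest\`a and Thorbergsson \cite[Theorem 1.1]{PT2}, valid also for immersed sections, $K$ is coisotropic. Put $\mf q=\mf k^\perp\subset\mf g$.

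We realize $M$ as an adjoint orbit with the metric $g_x(X,Y)=\langle AX,Y\rangle$, where $A=(-(\operatorname{ad}x)^2)^{1/2}$. If $AX=aX$ and $AY=a'Y$, the Koszul formula for Killing fields gives
\begin{equation}\label{kos}
2g_x(\nabla_X\xi,Y)=\pm\langle(a+a'-A)[X,Y],\xi\rangle .
\end{equation}
For $a>0$ the spaces $\mf q\cap\ker(A-a)$ give mutually orthogonal $K_x$-invariant subspaces of $N_x$.

\begin{lem}\label{root}
Let $\alpha,\beta,\alpha+\beta$ be roots for any Cartan subalgebra $\mf t\subset\mf g$. Suppose that $\alpha(x)>0$ and $\beta(x)>0$ for some $x\in M\cap\mf t$. If $\mf m_\beta$ and $\mf m_{\alpha+\beta}$ lie in $\mf q$, then so does $\mf m_\alpha$.
\end{lem}
\begin{proof}
Take $X\in\mf m_\beta$ and $Y\in\mf m_{\alpha+\beta}$. Their eigenvalues $a,a'$ differ, so \eqref{kos} vanishes by Lemma \ref{par}. We have $[X,Y]\in\mf m_\alpha+\mf m_{\alpha+2\beta}$. The operator $a+a'-A$ kills the second component and multiplies the first by $2a$. The first components span $\mf m_\alpha$.
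\end{proof}

Call a set $\{\pm\alpha,\pm\beta,\pm(\alpha+\beta)\}$ of roots of equal length a \emph{triangle}. Call it \emph{good} if, at some point of $M\cap\mf t$, none of its roots vanishes. Since $M\cap\mf t$ is a Weyl group orbit, the lemma gives the following rule.
\begin{itemize}
\item[$(*)$] If two of the three planes of a good triangle lie in $\mf q$, then so does the third.
\end{itemize}

In types $A$, $D$, $E$ all triangles are conjugate. They are good, because the nilradical of a nonsymmetric $M$ is not abelian. In types $B_n$ and $C_n$, $n\geq3$, the triangles are those of the subsystem $D_n$. They are again good, since the orbits of $(1,0,\dots,0)$ and $(1,\dots,1)$ are Hermitian symmetric.

\begin{lem}\label{ade}
In types $A$, $D$, $E$ the group $K$ lies in no proper connected subgroup $K'$ of maximal rank.
\end{lem}
\begin{proof}
Suppose it does. The algebra $\mf k'$ acts faithfully on $\mf g/\mf k'$. So for each root $\alpha$ of $K'$ there are roots $\beta,\alpha+\beta$ of $G$ which are not roots of $K'$. By $(*)$, $\mf k$ lies in every Cartan subalgebra $\mf t$ of $\mf k'$, so it is central in $\mf k'$. Now apply this with $\mf k'=\mf t+\mf m_\alpha$ for each root $\alpha$ of $G$. We get $\mf k=0$.
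\end{proof}

A second test applies when $\mf q^\C$ is an irreducible $K$-module. The conormal space $U$ of a complex orbit $Z=Ko$ is a nonzero $(K^\C)_o$-submodule of $\mf q^\C$. So it contains the space $U_0$ of vectors fixed by the unipotent radical. This is the irreducible $K_o$-module with the same highest weight as $\mf q^\C$. By Lemma \ref{uni}, polarity forces $U=U_0$, that is,
\begin{equation}\label{top}
\dim_\C M=\dim_\C Z+\dim_\C U_0 .
\end{equation}
Conversely, if \eqref{top} holds and $K_o$ is transitive on the unit sphere of $U_0$, then the action has cohomogeneity one and is hyperpolar.

\subsection{The case $G=\SU(m)$}
By Lemma \ref{ade}, $K$ is irreducible on $\C^m$. By (A4) we have $m=2n$ and $K=\Sp(n)$, so $\mf q^\C=\Lambda^2_0\C^{2n}$. For $M=X_I$, the orbit $Z$ is the manifold of isotropic flags with dimensions in $D=\{\min(k,2n-k):k\in I\}$. Let $d=\max D$. Then $M$ fibres over the Grassmannian of planes of dimension or codimension $d$, and $Z$ maps onto the isotropic Grassmannian. So $U$ contains the conormal space $\Lambda^2\C^d$ of the latter. The unipotent radical acts trivially on it only if $d\leq2$ or $D=\{d\}$.

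If $D=\{d\}$ with $d\geq2$, then $U_0=\Lambda^2\C^d$, and by \eqref{top} $M$ is the Grassmannian, which is excluded. For $D=\{1\}$ and $D=\{1,2\}$, the pair $(\dim Z,\dim U_0)$ is $(2n-1,2n-2)$ and $(4n-4,1)$ respectively. In both cases $K_o$ is transitive on the sphere of $U_0$, and \eqref{top} reads $\dim M=4n-3$. Among flags with at least three blocks, this holds exactly for block sizes $1,1,2n-2$ in some order. This is the first row of Table 2.

\subsection{The cases $G=\Sp(n)$ and $G=\SO(m)$}
For $\SO(5)$, $M$ is the full flag manifold and the dimension condition gives $K=\SO(4)$, which is treated in (c) below. So let $V=\mathbb H^n$ with $n\geq3$, or $V=\R^m$ with $m\geq7$.

Suppose that $K$ preserves a splitting $V=V'\oplus V''$ with dimensions at least $2$ and $1$ over $\mathbb H$, or at least $4$ and $2$ over $\R$. Choose a maximal torus whose coordinates $\varepsilon_1,\varepsilon_2$ belong to $V'$ and $\varepsilon_3$ to $V''$. The planes of $\varepsilon_1-\varepsilon_3$ and $\varepsilon_2-\varepsilon_3$ lie in $\mf q$, so by $(*)$ that of $\varepsilon_1-\varepsilon_2$ does. As the torus varies, the latter planes span $\mf{sp}(V')$ or $\mf{so}(V')$. So $K$ is trivial on $V'$. Repeating this with a new $V''$ of minimal dimension inside $V'$, we find that $K$ is trivial. Hence there is no such splitting.

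Next, $K$ is not contained in a standard $\U(l)$ with $l\geq3$. Otherwise $(*)$, applied to $\varepsilon_i-\varepsilon_j=(\varepsilon_i+\varepsilon_k)-(\varepsilon_j+\varepsilon_k)$, would make $K$ a torus, and a torus preserves such a splitting.

The manifold $M$ fibres over a Grassmannian of isotropic subspaces $W$, where in the orthogonal case we can take $W\neq W^\perp$. For generic $e\in W$ and $u\in W^\perp$, its nilradical contains $e\cdot u$ or $e\wedge u$. This is a Richardson element for $\mathbb P^{2n-1}$ or for the quadric respectively. By (A5), $K$ is coisotropic on that space.

In the symplectic case $K$ is irreducible on $\C^{2n}$ by the above. Then (A4) gives $K=\Sp(n)$, so there is no example.

In the orthogonal case $K$ is irreducible on $V$ or on a hyperplane of $V$, and it is coisotropic on the quadric of that subspace. By (A6) the possibilities are the following.

(a) $K=\Sp(1)\Sp(l)$ with $l\geq2$. Choose coordinates $x_i,y_i$ on a maximal torus of $G$ which restrict to the weights $\varepsilon_i+\delta$, $\varepsilon_i-\delta$ of $K$. The roots $x_1-y_2$ and $x_1+x_2$ restrict to nonzero weights which are not roots of $K$, so their planes lie in $\mf q$. Their difference $x_2+y_2$ is the only root restricting to $2\varepsilon_2$, so its plane lies in $\mf k$. This contradicts $(*)$.

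(b) $K=\Spin(9)$ with $m=16,17$, or $K=\G_2$ with $m=8$. A nonsymmetric $M$ has dimension at least $2m-7$, so the dimension condition fails.

(c) $K=\SO(m-1)$. By triality this covers $\Spin(7)\subset\SO(8)$. Here $\mf q^\C=\C^{m-1}$, and $U_0$ is the standard module of a factor $\U(d)$ of $K_o$. So a polar action has cohomogeneity one. The cohomogeneity of $K$ on $G/G_x$ equals that of $G_x$ on $S^{m-1}$, which is one less than the number of distinct eigenvalues of the matrix $x^2$. Two eigenvalues give the second and third rows of Table 2.

(d) $K=\G_2$ with $m=7$. Here $\mf q^\C=\C^7$, and $(\dim Z,\dim U_0)$ is $(5,1)$, $(5,2)$ or $(6,1)$. So $\dim M\leq7$, which leaves only $M=\SO(7)/\U(2)\times\SO(3)$. For it, $Z$ is the adjoint variety of $\G_2$ and $U=U_0=\C^2$. This is the fourth row.

(e) $K=\Spin(7)\subset\SO(8)$ with $m=9$. Suppose that $x$ has eigenvalues $ia,ia'$ with $a>a'>0$. Apply Lemma \ref{root} with $\alpha=\varepsilon_1-\varepsilon_2$ and $\beta=\varepsilon_2$, for all maximal tori of $\SO(8)$. This gives $\mf k\perp\mf{so}(8)$, which is absurd. So, after scaling, we may take $x=x'+e_8\wedge e_9$, where $x'\in\mf{so}(7)$ is any orthogonal complex structure on a subspace of dimension $2$ or $4$. Then $K_x=(\G_2)_{x'}$.

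The elements $e_9\wedge u$, with $u\in\ker x$, lie in $\mf q\cap\ker(A-1)$. For two of them, \eqref{kos} is a nonzero multiple of $\langle\xi u,u'\rangle$. Since $\Spin(7)$ is transitive on $S^7$, Lemma \ref{par} forces $K_x^0$ to be irreducible on $\ker x$. If $x'=u_1\wedge u_2$, however, then $K_x$ fixes the cross product $u_1\times u_2\in\ker x=\R^5$. If $x'$ has rank $4$ and is generic, then $\dim K_x=14-13=1$ by (d), while $\ker x=\R^3$. So the action is not polar.

\subsection{The exceptional groups}
We go through Table 1.

For $G$ of type $E$, Lemma \ref{ade} leaves only $K=\F_4\subset\E_6$, with $\mf q^\C=V_K(\lambda_4)$. The type of $Z$ is obtained by folding the diagram:
\[
\begin{array}{c|cccc}
I&\{2\}&\{3\}&\{1,2\}&\{1,3\}\\ \hline
\text{type of }Z&\{1\}&\{3\}&\{1,4\}&\{3,4\}\\
\dim Z+\dim U_0&15+6&20+2&20+1&21+1\\
\dim M&21&25&26&26
\end{array}
\]
So \eqref{top} holds only for $I=\{2\}$, where $U_0$ is the standard module of $\Sp(3)$. This is the last row of Table 2.

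Let $K=\Spin(9)\subset\F_4$. The short roots with coefficients $1111$, $0121$, $1232$ form a triangle, which is good unless $I=\{1\}$. It consists of $\pm\varepsilon_1$, which are roots of $K$, and of four roots $\frac12(\pm1,\pm1,\pm1,\pm1)$, which are not. So $(*)$ forces $I=\{1\}$. In that case the slice at $x=\varepsilon_1+\varepsilon_2$ is the module $\C^4$ of $\Spin(5)=\Sp(2)$, and the cohomogeneity is one. This is the fifth row.

Let $K=\Spin(8)$ act on $X_1$. Take $x=e_1\wedge e_2+e_8\wedge e_9$ in $\mf f_4=\mf{so}(9)\oplus\R^{16}$, so that $K_x^0=\T^1\Spin(5)$. The space $\mf q\cap\ker(A-1)$ contains $e_9\wedge\ker x\cong\R^5$ and a spin module $\C^4\subset\R^{16}$. The stabilizer $\T^1\Spin(4)$ of a nonzero vector of $\R^5$ is not transitive on the unit sphere of $\C^4$, although $K_x^0$ is. By \eqref{dadok} the slice representation is not polar.

Finally let $K=\SU(3)\subset\G_2$. Since $X_1$ is a quadric, $M=X_2=\G_2/\U(2)$. The orbit space and the slice representations are those of $\U(2)=\Sp(1)\U(1)$ on $\G_2/K=S^6\subset\operatorname{Im}\mathbb H\oplus\mathbb H$, acting by
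\[(q,t)(y,z)=(qyq^{-1},qzt^{-1}).\]
If $z\neq0$ we may take $z$ real and positive. What remains is the circle $q=t$, which rotates the open unit ball of $\operatorname{Im}\mathbb H$ about an axis. The set $z=0$ is a single orbit, with slice representation $\T^2$ on $\C^2$. So the orbit space is a closed disc with mirror boundary, exactly one corner, of angle $\pi/2$, and no cone points. This is a bad orbifold, so the action is not polar. The proof of Theorem \ref{polar} is complete. \qed

\section{Appendix}

We state the classification results used above.

\medskip\noindent(A1) \cite{HNOO,St} Let $G$ be exceptional. The symmetric subgroups which are coisotropic on $X_I$ are exactly those given by the rows of Table 1 marked $s$. The proper Levi subgroups which are coisotropic on $X_I$ are exactly those given by the rows marked $l$.

\medskip\noindent(A2) \cite{Ni,AP2} For a suitable numbering of the $\lambda_j$ one has the generators below. The rows for $K=\Spin(10)$ and $K=\E_6$ are those of $\T^1K$ with $\chi$ omitted.
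\[
\begin{array}{|c|c|l|l|}\hline
G&M&K&\text{generators}\\ \hline\hline
\G_2&X_1&\SU(3)&(1;0),(1;\lambda_1),(1;\lambda_2)\\
&X_2&\SU(3)&(1;\lambda_1),(1;\lambda_2),(1;\lambda_1+\lambda_2)\\ \hline
\F_4&X_1&\Spin(9)&(1;\lambda_2),(1;\lambda_4)\\ \hline
\E_6&X_1&\T^1\Spin(10)&(1;4\chi),(1;\lambda_4+\chi),(1;\lambda_1-2\chi)\\
&X_2&\T^1\Spin(10)&(1;0),(1;\lambda_2),(1;\lambda_4-3\chi),(1;\lambda_5+3\chi)\\
&X_3&\Spin(10)&(1;\lambda_1),\dots,(1;\lambda_5),(1;\lambda_1+\lambda_4)\\
&X_1&\SU(2)\SU(6)&(1;\lambda_2),(2;\lambda_4),(1;\lambda_5+\sigma)\\ \hline
\E_7&X_1&\E_6&(1;0),(1;\lambda_1),(1;\lambda_2),(1;\lambda_6)\\
&X_7&\SU(8)&(1;\lambda_2),(1;\lambda_6),(2;\lambda_4),(2;0)\\
&X_7&\SU(2)\Spin(12)&(1;\lambda_1+\sigma),(1;\lambda_6),(2;\lambda_2)\\ \hline
\end{array}
\]

\medskip\noindent(A3) \cite{St} If a Levi subgroup of a simple group has centre of dimension at least three and is spherical on $X_I$, then $X_I$ is a projective space.

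\medskip\noindent(A4) A proper irreducible connected subgroup of $\SU(m)$ which is coisotropic on a flag manifold other than a Grassmannian is conjugate to $\Sp(m/2)$ \cite[Theorem 1.7]{AP1}. A connected subgroup of $\Sp(n)$ which is irreducible on $\C^{2n}$ and coisotropic on $\mathbb P^{2n-1}$ equals $\Sp(n)$ \cite{Kac}.

\medskip\noindent(A5) \cite[Theorems 1.3 and 1.4]{AP1} Let $X,X'$ be flag manifolds of $G$. Suppose that the Richardson orbit of $X'$ meets the nilradical of $X$, so that it lies in the closure of the Richardson orbit of $X$. If $K$ is coisotropic on $X$, then it is coisotropic on $X'$.

\medskip\noindent(A6) \cite[Theorem 1.3]{PT2}, \cite{On} Let $K\subset\SO(m)$, $m\geq5$, be connected, irreducible on $\R^m$ and coisotropic on the quadric. If $K$ is transitive on the quadric, it is $\SO(m)$, $\G_2\subset\SO(7)$ or $\Spin(7)\subset\SO(8)$. Otherwise it is contained in $\U(m/2)$, or it is $\Sp(1)\Sp(m/4)$ or $\Spin(9)\subset\SO(16)$.

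\end{document}
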